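\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}
\numberwithin{equation}{section}

\begin{document}

\title[Dilation matrices: an elementary approach]
{An elementary approach to the $C^*$-algebras\\ of integer dilation matrices}
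\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integer matrix whose eigenvalues all lie outside the closed unit disc determines a covering map of a torus, and hence an Exel crossed product. Exel, an Huef and Raeburn proved that this $C^*$-algebra is simple and purely infinite, and found its $K$-groups. We give a short proof of these results directly from the defining relations. It needs no Hilbert modules, no $KK$-theory, no Pimsner--Voiculescu sequence and no transfer map in $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

A matrix $A\in M_d(\Z)$ with $N:=|\det A|\neq0$ gives an $N$-fold covering map $\sigma:e^{2\pi ix}\mapsto e^{2\pi iAx}$ of $\T^d$. Functions in $B:=C(\T^d)$ can be pulled back along $\sigma$ or averaged over its fibres:
\[
\alpha(b)=b\circ\sigma,\qquad L(b)(z)=\frac1N\sum_{\sigma(y)=z}b(y).
\]
From these two operations Exel's construction \cite{E} produces a crossed product $\OO:=B\rtimes_{\alpha,L}\N$. We call $A$ a \emph{dilation matrix} if its complex eigenvalues all have modulus greater than $1$. For such $A$, Exel, an Huef and Raeburn showed that $\OO$ is simple and purely infinite, and expressed its $K$-groups in terms of the minors of $A$ \cite[Proposition~4.2 and Theorem~4.9]{EHR}. Here we give a simpler proof of both statements (Proposition~\ref{prop-simple} and Theorem~\ref{thm-main}).

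Several proofs are known. The original one quotes general criteria for simplicity and pure infiniteness. For the $K$-theory it combines Pimsner's theorem on Toeplitz algebras \cite[Theorem~4.4]{Pim} with a long matrix calculation, which identifies a map in the six-term sequence of the Toeplitz extension. Cuntz and Vershik \cite{CV} found a shorter and more general route, building on work of Hirshberg \cite{H}. They realise the fixed-point algebra of the gauge action as the crossed product of a Cantor system and as a direct limit. They then apply the Pimsner--Voiculescu sequence to a dilation of it, and pass from the limit back to $K_*(B)$. Sundar \cite{S} computes the $K$-groups using Cuntz--Li duality, the Connes--Thom isomorphism and the Pimsner--Voiculescu sequence. Miller and Steinberg \cite{MS} obtain them from Katsura's exact sequence \cite{K}, by expressing its maps through the transfer for finite-index subgroups. So each of these computations starts from a theorem of Pimsner--Voiculescu type, and then has to identify the maps in it.

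We work with the Toeplitz algebra $\TT$, as in \cite{EHR}. It is generated by $B$ and an isometry $s$, and $\OO$ is its quotient by the ideal generated by a single projection $p$. Our argument has three ingredients.

The first is that the relations of $\TT$ still hold when $s$ is tensored with any isometry. Moving the unilateral shift along a path of isometries then shows in a few lines that $K_*(\TT)\cong K_*(B)$. This is a case of Pimsner's theorem, and the homotopy is adapted from Cuntz's proof of Bott periodicity \cite{C84} and from \cite{Pim}. The proofs of the general theorem in \cite{Pim,K} (see also \cite{Le} for rings) take place on Fock modules, whereas we only move one vector in $\ell^2(\N)$. The outcome is an exact sequence
\begin{equation}\label{eq-six}
\vcenter{\xymatrix{
K_0(B)\ar[r]^{\theta}&K_0(B)\ar[r]&K_0(\OO)\ar[d]\\
K_1(\OO)\ar[u]&K_1(B)\ar[l]&K_1(B).\ar[l]_{\theta}
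}}
\end{equation}

The second is that $\theta$ need not be described by any further construction. There are $N$ isometries $s_c\in\TT$ such that
\[
\alpha(b)=\alpha(b)p+\sum_c s_cbs_c^*\quad\text{for $b\in B$.}
\]
In $K$-theory this says $\theta\alpha_*=\alpha_*-N$, and that equation determines $\theta$. The idea of dividing by $\alpha_*$ comes from \cite[Lemma~4.3]{EHR}, and is also used in \cite[\S3]{CV}. There it is applied to a transfer map which must first be built and matched with the exact sequence. Applying it inside $\TT$ removes both steps.

The third is a single sequence of isometries which compresses every element of $\OO$ asymptotically to a scalar. This gives simplicity and pure infiniteness together. The isometries are modelled on the words $S_1^nS_2$ that Cuntz used for $\OO_n$ \cite{C77}. Compressions are also used in \cite{CV}, where they are chosen separately for each element.

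Apart from textbook facts, which we state where they are needed, the paper is self-contained.

\section{The crossed product and its Toeplitz algebra}\label{sec-rel}

In this section and the next, $d\geq1$ and $A\in M_d(\Z)$ is any matrix with $\det A\neq0$. We put $R:=A^T$, and fix a set $\Sigma\ni0$ of representatives for the $N$ cosets of $R\Z^d$ in $\Z^d$.

\subsection{The Toeplitz algebra}
Following \cite{E}, we let $\TT$ be the universal $C^*$-algebra generated by a unital homomorphism $\iota:B\to\TT$ and an element $s$ such that
\begin{equation}\label{eq-rel}
sb=\alpha(b)s\quad\text{and}\quad s^*bs=L(b)\quad\text{for $b\in B$.}
\end{equation}
Here and below we usually write $b$ for $\iota(b)$. Since $L(1)=1$, $s$ is an isometry.

The characters $u_g:e^{2\pi ix}\mapsto e^{2\pi i\,g\cdot x}$, for $g\in\Z^d$, span a dense subalgebra of $B$, and $\alpha(u_g)=u_{Rg}$. The average of $u_g$ over a coset of $\ker\sigma$ is zero unless $u_g$ factors through $\sigma$, that is, unless $g\in R\Z^d$. Thus \eqref{eq-rel} gives, for $k\geq0$,
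\begin{equation}\label{eq-char}
s^ku_g=u_{R^kg}s^k,\qquad
s^{*k}u_gs^k=\begin{cases}u_{R^{-k}g}&\text{if $g\in R^k\Z^d$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, each $s^{*l}u_gs^k$ is zero or has one of the forms $u_hs^{k-l}$ and $s^{*(l-k)}u_h$. It follows that the \emph{monomials}
\[
u_gs^ks^{*l}u_h\qquad(g,h\in\Z^d,\ k,l\geq0),
\]
together with $0$, are closed under products and adjoints. So they span a dense subspace of $\TT$.

By \eqref{eq-char}, the isometries $s_c:=u_cs$ for $c\in\Sigma$ have orthogonal ranges. The projection $u_gss^*u_g^*$ depends only on the coset $g+R\Z^d$, so conjugation by $u_g$ permutes the $s_cs_c^*$. Hence
\[
q:=\sum_{c\in\Sigma}s_cs_c^*\quad\text{and}\quad p:=1-q
\]
are projections which commute with $B$, and $ps=0$.

\subsection{The crossed product}
A \emph{redundancy} is a pair $(a,k)$ in $B\times\clsp\,Bss^*B$ such that $abs=kbs$ for all $b\in B$. Because $\alpha$ is unital, the crossed product $\OO$ of \cite{E} is the quotient of $\TT$ by the ideal $I$ generated by the differences $a-k$ for all redundancies. (It is also the Cuntz--Pimsner algebra $\OO(M_L)$ of \cite{EHR}, but we do not use that description.) The next lemma is known; compare \cite{EHR,LRR}.

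\begin{lemma}\label{lem-pres}
The ideal $I$ is generated by $p$, and $B$ embeds in $\OO$ and in $\TT$.
\end{lemma}

\begin{proof}
We have $qbs=bs$ for all $b\in B$, so $(1,q)$ is a redundancy and $p\in I$. Taking adjoints shows that $kq=k$ for $k\in\clsp\,Bss^*B$. If $(a,k)$ is a redundancy, then $as_c=ks_c$ for each $c$. Thus $aq=kq=k$, and $a-k=ap$.

Let $B$ act on $L^2(\T^d)$ by multiplication, and let $s$ act on the orthonormal basis $\{u_m\}$ by $u_m\mapsto u_{Rm}$. These operators satisfy \eqref{eq-char}, and hence \eqref{eq-rel}. The cosets $c+R\Z^d$ cover $\Z^d$, so $p$ acts as zero. We therefore have a representation of $\OO$ which is faithful on $B$.
\end{proof}

\section{The exact sequence in $K$-theory}\label{sec-six}

We use the homotopy invariance, stability and split exactness of $K$-theory, the six-term sequence of an extension, and the following standard facts.
\begin{enumerate}
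\item[(a)] If $\phi$ and $\psi$ are homomorphisms with orthogonal ranges, then $(\phi+\psi)_*=\phi_*+\psi_*$.
\item[(b)] If $w$ is an isometry in a unital $C^*$-algebra, then $x\mapsto wxw^*$ induces the identity in $K$-theory. (The unitary $\left(\begin{smallmatrix}w&1-ww^*\\0&w^*\end{smallmatrix}\right)$ conjugates $x\oplus0$ to $wxw^*\oplus0$.)
\item[(c)] If a separable $C^*$-algebra $J$ is generated as an ideal by a projection $f\in J$, then the inclusion $fJf\subset J$ induces an isomorphism in $K$-theory \cite[Proposition~1.2]{Pa}.
\end{enumerate}

We need to know the $K$-theory of two ideals, and one lemma covers both.

\begin{lemma}\label{lem-corner}
Let $\pi:\TT\to D$ be a unital homomorphism, and let $f\in D$ be a projection which commutes with $\pi(B)$ and satisfies $f\pi(s)=0$. Let $J$ be the ideal generated by $f$ in $E:=C^*(\pi(\TT),f)$. If $b\mapsto\pi(b)f$ is injective on $B$, then it induces an isomorphism of $K_*(B)$ onto $K_*(J)$.
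\end{lemma}

\begin{proof}
We have $f\pi(u_gs^ks^{*l}u_h)f=0$ unless $k=l=0$, so $f\pi(\TT)f=\pi(B)f$. The products $\pi(x_1)f\pi(x_2)\cdots f\pi(x_n)$ span a dense subspace of $E$. Hence $fJf=fEf=\pi(B)f$, and (c) applies.
\end{proof}

Let $v$ be the unilateral shift on $\ell^2(\N)$, with its usual basis $\{\xi_n:n\geq0\}$, and put $e:=1-vv^*$. The algebra $C^*(v)$ contains the compact operators $\KK$. Since $v$ is unitary modulo $\KK$ with spectrum $\T$, there is a character $\chi$ of $C^*(v)$ with $\chi(v)=1$ and $\chi(\KK)=0$. For each isometry $w\in C^*(v)$, the elements $b\otimes1$ and $s\otimes w$ satisfy \eqref{eq-rel}. So there is a homomorphism
\[
\delta_w:\TT\to\TT\otimes C^*(v)\quad\text{such that}\quad\delta_w(b)=b\otimes1,\quad\delta_w(s)=s\otimes w.
\]

\begin{prop}\label{prop-toeplitz}
The map $\iota_*:K_*(B)\to K_*(\TT)$ is an isomorphism.
\end{prop}

\begin{proof}
Put $f:=1\otimes e$, and consider the three homomorphisms
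\[
\delta:=\delta_v,\qquad\delta'(x):=(1\otimes v)\delta(x)(1\otimes v)^*,\qquad\kappa(x):=x\otimes e.
\]
The ranges of $\delta'$ and $\kappa$ are orthogonal, and
\begin{equation}\label{eq-prime}
\delta'(b)=\delta(b)(1-f),\qquad\delta'(s)=\delta(s)(1-f).
\end{equation}
Lemma~\ref{lem-corner} applies to $\pi=\delta$ and $f$. It gives an ideal $J\subset\TT\otimes\KK$ for which $(\kappa\iota)_*:K_*(B)\to K_*(J)$ is an isomorphism. We work in the two $C^*$-algebras
\[
E=\delta(\TT)+J\quad\subset\quad E':=\delta(\TT)+\TT\otimes\KK.
\]
The homomorphism $r:=\id\otimes\chi$ vanishes on $\TT\otimes\KK$ and satisfies $r\delta=r\delta'=\id$. So $E$ and $E'$ are split extensions of $\TT$, with quotient map $r$ and kernels $J$ and $\TT\otimes\KK$. Consequently $(\kappa\iota)_*:K_*(B)\to K_*(E)$ is injective with range $\ker r_*$, and $\kappa_*:K_*(\TT)\to K_*(E')$ is injective.

By \eqref{eq-prime}, $\delta'$ takes values in $E$. Since $r_*(\delta_*-\delta'_*)=0$, there is a homomorphism $\mu:K_*(\TT)\to K_*(B)$ such that
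\begin{equation}\label{eq-mu}
\delta_*-\delta'_*=(\kappa\iota)_*\,\mu\quad\text{as maps into $K_*(E)$.}
\end{equation}
We claim that $\mu$ is an inverse for $\iota_*$. On $B$ we have $\delta\iota=\delta'\iota+\kappa\iota$. So (a) and \eqref{eq-mu} give $(\kappa\iota)_*\mu\iota_*=(\kappa\iota)_*$, and hence $\mu\iota_*=\id$.

For the other composition, we define a norm-continuous path of isometries $v_t$, for $0\leq t\leq1$, by
\[
v_t\xi_0=t\xi_0+\sqrt{1-t^2}\,\xi_1,\qquad v_t\xi_n=\xi_{n+1}\quad\text{for $n\geq1$.}
\]
Each $v_t-v$ is compact, so the $\delta_{v_t}$ form a homotopy of homomorphisms from $\TT$ to $E'$. It starts at $\delta$. Since $v_1=v(1-e)+e$, \eqref{eq-prime} shows that it ends at $\delta'+\kappa$. Thus $\delta_*-\delta'_*=\kappa_*$ as maps into $K_*(E')$. Comparison with \eqref{eq-mu} gives $\kappa_*\iota_*\mu=\kappa_*$, and hence $\iota_*\mu=\id$.
\end{proof}

\begin{thm}\label{thm-six}
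There is an exact sequence \eqref{eq-six} in which the maps $K_i(B)\to K_i(\OO)$ are induced by the inclusion, and $\theta$ satisfies
\begin{equation}\label{eq-theta}
\theta\alpha_*=\alpha_*-N\id.
\end{equation}
\end{thm}

\begin{proof}
Define $\rho:B\to I$ by $\rho(b)=bp$. It is injective, because $(1\otimes e)\delta_v(bp)=b\otimes e$. By Lemma~\ref{lem-pres}, and Lemma~\ref{lem-corner} with $\pi=\id$ and $f=p$, the map $\rho_*:K_*(B)\to K_*(I)$ is an isomorphism. Write $j:I\to\TT$ for the inclusion. The isomorphisms $\rho_*$ and $\iota_*$ turn the six-term sequence of $0\to I\to\TT\to\OO\to0$ into \eqref{eq-six}, with $\theta=\iota_*^{-1}j_*\rho_*$.

Because $B$ is commutative, we have $\alpha(b)s_c=u_c\alpha(b)s=s_cb$. Multiplying $1=p+\sum_cs_cs_c^*$ by $\alpha(b)$ therefore gives
\[
\alpha(b)=\rho(\alpha(b))+\sum_{c\in\Sigma}s_cbs_c^*.
\]
The right-hand side is a sum of $N+1$ homomorphisms with orthogonal ranges. So (a) and (b) give $\iota_*\alpha_*=j_*\rho_*\alpha_*+N\iota_*$, which is \eqref{eq-theta}.
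\end{proof}

\section{The algebra of a dilation matrix}\label{sec-dil}

From now on $A$ is a dilation matrix, so $N\geq2$. The spectral radius of $R^{-1}$ is less than $1$, and hence $R^{-n}m\to0$ for every $m\in\Z^d$. If all the $R^{-n}m$ are integer vectors, this forces $m=0$. Thus
\begin{equation}\label{eq-exact}
\textstyle\bigcap_{n\geq0}R^n\Z^d=\{0\}.
\end{equation}

We begin with the structure of $\OO$, and keep the names $u_g$, $s$ and $s_c$ for the images of these elements in $\OO$. Replacing $s$ by $zs$, for $z\in\T$, preserves \eqref{eq-rel} and fixes $p$. So there is a \emph{gauge action} $\gamma$ of $\T$ on $\OO$ with $\gamma_z(b)=b$ and $\gamma_z(s)=zs$.

\begin{lemma}\label{lem-state}
Fix a nonzero $c\in\Sigma$, and put $w_n:=s^ns_c$. There is a state $\omega$ of $\OO$ such that
\[
w_n^*xw_n\to\omega(x)1\quad\text{in norm for every $x\in\OO$.}
\]
It is gauge-invariant, and its restriction to $B$ is the Haar integral.
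\end{lemma}

\begin{proof}
Let $x=u_gs^ks^{*l}u_h$. For $n\geq\max\{k,l\}$ we have
\[
s^{*n}xs^n=s^{*(n-k)}\,(s^{*k}u_gs^k)(s^{*l}u_hs^l)\,s^{n-l}.
\]
By \eqref{eq-char}, this is either zero for all such $n$, or equal to $s^{*(n-k)}u_ms^{n-l}$ for some $m\in\Z^d$ which does not depend on $n$. If $m\neq0$, it vanishes for large $n$, by \eqref{eq-char} and \eqref{eq-exact}. If $m=0$, it equals $s^{k-l}$ or $s^{*(l-k)}$. Since $s_c^*s=0$, compression by $s_c$ sends this to $0$ when $k\neq l$, and to $1$ when $k=l$.

So $w_n^*xw_n$ is eventually a constant scalar. That scalar is zero if $k\neq l$, and also if $x=u_g$ with $g\neq0$. The maps $x\mapsto w_n^*xw_n$ are unital positive contractions, and the monomials span a dense subspace, so the lemma follows.
\end{proof}

\begin{prop}\label{prop-simple}
The crossed product $\OO$ is simple and purely infinite.
\end{prop}

\begin{proof}
A unital $C^*$-algebra other than $\C$ is simple and purely infinite if and only if, for each nonzero $x$, there are $a,a'$ with $axa'=1$ \cite[Proposition~4.1.1]{Ro}. If $\omega(yxy')\neq0$ for some $y,y'\in\OO$, then $w_n^*yxy'w_n$ is invertible for large $n$, and such $a,a'$ exist. So it is enough to show that the closed ideal
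\[
H:=\{x\in\OO:\omega(yxy')=0\text{ for all }y,y'\in\OO\}
\]
is zero. By Lemma~\ref{lem-state}, $H$ is gauge-invariant and $H\cap B=0$. We finish with the usual argument for gauge-invariant ideals (compare \cite{H}).

Put $F_k:=\clsp\{u_gs^ks^{*k}u_h:g,h\in\Z^d\}$. By \eqref{eq-char}, $F_k$ is a $C^*$-subalgebra. Inserting $1=\sum_{c\in\Sigma}s_cs_c^*$ between $s^k$ and $s^{*k}$ shows that $F_k\subset F_{k+1}$. If $a\in H\cap F_k$, then every $s^{*k}u_gau_hs^k$ lies in $H\cap B=0$. Hence $F_kaF_k=0$, and $a=0$. So the quotient map $\OO\to\OO/H$ is isometric on each $F_k$, and therefore on $F:=\overline{\bigcup_kF_k}$.

Averaging over $\gamma$ kills the monomials with $k\neq l$ and fixes the others, so it maps $\OO$ into $F$. For $x\in H$ we thus have $\int_\T\gamma_z(x^*x)\,dz\in H\cap F=0$. The integrand is positive and continuous, so $x=0$.
\end{proof}

We turn to the $K$-groups. The K\"unneth formula identifies the $\Z/2$-graded ring $K_*(B)=K^*(\T^d)$ with the exterior algebra $\ext^*\Z^d$, in such a way that $[u_g]\in K_1(B)$ corresponds to $g\in\ext^1\Z^d$ (see \cite{A}, for example). The map $\alpha_*=\sigma^*$ is a ring homomorphism which sends $[u_g]$ to $[u_{Rg}]$. So it acts on $\ext^n\Z^d$ as $C_n:=\ext^nR$.

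For $X=\{x_1<\dots<x_n\}\subset\{1,\dots,d\}$, we write $e_X:=e_{x_1}\wedge\dots\wedge e_{x_n}$, and $X'$ for the complement of $X$. We define a sign $\epsilon_X$ by $e_X\wedge e_{X'}=\epsilon_X\,e_1\wedge\dots\wedge e_d$. Let $A_{X,Y}$ be the submatrix of $A$ with rows $X$ and columns $Y$; an empty determinant is $1$. For $0\leq n\leq d$, the matrices of \cite[Proposition~4.6]{EHR} are
\[
B_n:=\sign(\det A)\,\big(\epsilon_X\epsilon_Y\det A_{X',Y'}\big)_{|X|=|Y|=n},
\]
and they act on $\ext^n\Z^d$ through the basis $\{e_X\}$. In particular, $B_0=N$ and $B_d=\sign(\det A)$.

\begin{lemma}\label{lem-minors}
We have $B_nC_n=N\id$ for all $n$, and $1-B_n$ is injective for $n<d$.
\end{lemma}

\begin{proof}
For $|X|=|Z|=n$ we have $C_ne_Z=\sum_Y(\det A_{Z,Y})e_Y$ and
\[
C_ne_Z\wedge C_{d-n}e_{X'}=(\det A)\,e_Z\wedge e_{X'}.
\]
Comparing the coefficients of $e_1\wedge\dots\wedge e_d$ gives
\[
\sum_Y\epsilon_Y\det A_{Z,Y}\det A_{X',Y'}=\begin{cases}\epsilon_X\det A&\text{if $Z=X$,}\\0&\text{otherwise.}\end{cases}
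\]
Multiplied by $\sign(\det A)\epsilon_X$, this is the $(X,Z)$ entry of the equation $B_nC_n=N\id$.

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $R$. Those of $C_n$ are the products $\prod_{i\in X}\lambda_i$ with $|X|=n$. So the eigenvalues of $B_n=NC_n^{-1}$ have moduli $\prod_{i\in X'}|\lambda_i|$, and these exceed $1$ when $n<d$.
\end{proof}

\begin{thm}[Exel, an Huef and Raeburn]\label{thm-main}
Let $d\geq1$, let $A\in M_d(\Z)$ be a dilation matrix, and let $\OO=C(\T^d)\rtimes_{\alpha,L}\N$. Put
\[
G_0:=\bigoplus_{\substack{0\leq n\leq d\\ n\text{ even}}}\coker(1-B_n),\qquad
G_1:=\bigoplus_{\substack{0\leq n\leq d\\ n\text{ odd}}}\coker(1-B_n).
\]
\begin{enumerate}
\item If $\det A>1$ and $d$ is odd, then $K_0(\OO)\cong G_0\oplus\Z$ and $K_1(\OO)\cong G_1$.
\item If $\det A>1$ and $d$ is even, then $K_0(\OO)\cong G_0$ and $K_1(\OO)\cong G_1\oplus\Z$.
\item If $\det A<-1$, then $K_0(\OO)\cong G_0$ and $K_1(\OO)\cong G_1$.
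\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem-minors}, the map $\bigoplus_n(1-B_n)$ satisfies the equation \eqref{eq-theta} for $\theta$. Since $K_*(B)$ is a free abelian group and $\alpha_*=\bigoplus_nC_n$ is invertible over $\Q$, that equation has only one solution. So $\theta=\bigoplus_n(1-B_n)$, and Theorem~\ref{thm-six} gives exact sequences
\begin{equation}\label{eq-short}
0\longrightarrow G_i\longrightarrow K_i(\OO)\longrightarrow\bigoplus_{n\not\equiv i\ (\mathrm{mod}\ 2)}\ker(1-B_n)\longrightarrow0
\end{equation}
for $i=0,1$. They split, because the groups on the right are free. By Lemma~\ref{lem-minors}, only $n=d$ can contribute a kernel, and $\ker(1-B_d)$ is $\Z$ if $\det A>1$ and $0$ if $\det A<-1$.
\end{proof}

\begin{remark}
The identity of $B$ corresponds to $1\in\ext^0\Z^d$, so $[1]\in K_0(\OO)$ is the canonical generator of the summand $\coker(1-B_0)=\Z/(N-1)\Z$ of $G_0$. The sequences \eqref{eq-short} hold whenever $\det A\neq0$, and Proposition~\ref{prop-simple} needs only \eqref{eq-exact}. So the argument also covers the more general endomorphisms of tori considered in \cite{CV}.
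\end{remark}

\begin{examples}
(1) Take $d=1$ and $A=\pm N$, so that $B_0=N$ and $B_1=\pm1$. For $A=N$ we get $K_0(\OO)\cong(\Z/(N-1)\Z)\oplus\Z$ and $K_1(\OO)\cong\Z$. For $A=-N$ we get $K_0(\OO)\cong\Z/(N-1)\Z$ and $K_1(\OO)\cong\Z/2\Z$.

\smallskip
(2) For $A=\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$, the maps $1-B_0=-1$ and $1-B_1=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ are invertible over $\Z$, and $1-B_2=0$. Both $K$-groups are therefore $\Z$, in agreement with \cite[\S4]{EHR}.
\end{examples}

\end{document}
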